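\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Md}{M^{\downarrow}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}

\title[Nonincreasing sequences of totients]
{Fibre Concentration for Nonincreasing Sequences of Euler's Totient Function}
\author{Claude}
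\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Md(x)$ and $C(x)$ be the largest sizes of subsets of $[1,x]$ on which
Euler's function is nonincreasing and constant, respectively.  We prove
\[
 \Md(x)\le x\exp\Bigl\{-(1+o(1))\frac{\log x\,\log_3x}{\log_2x}\Bigr\}.
\]
This replaces the saving $\sqrt{\log x\,\log_2x}$ of Pollack, Pomerance and
Trevi\~no in the exponent, and it is sharp under Pomerance's conjecture on
popular totients.  More precisely, if $\Md(x)=x^{1-\mu}$ and $C(x)=x^{1-\eta}$,
then
\[
 0\le\eta-\mu\ll\mu^2+\frac1{\log_2x}.
\]
With a recent theorem on smooth shifted primes, this gives
$\log(x/\Md(x))\sim\log(x/C(x))$.  We also show that the longest strictly
decreasing sequence has length between $x^{1/2-o(1)}$ and $O(x^{1-c})$, for an
absolute $c>0$.  The power saving is the main step.  It comes from a
sum--product argument for the graph of an integer-valued multiplicative function.
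\end{abstract}

\maketitle

\section{Introduction}

Write $\log_jx$ for the $j$th iterate of the logarithm, and put
\[
 L(x)=\exp\Bigl\{\frac{\log x\,\log_3x}{\log_2x}\Bigr\}.
\]
Let $\Md(x)$, $S(x)$ and $C(x)$ denote the largest size of a set of integers in
$[1,x]$ on which $\varphi$ is nonincreasing, strictly decreasing and constant,
respectively.  At the 2009 West Coast Number Theory Conference, Pomerance asked
for the rate of growth of $\Md(x)$ and of its nondecreasing analogue; see
\cite[Section~1]{PPT}.  Tao \cite{Tao} solved the nondecreasing problem, where
the answer is $(1+o(1))\pi(x)$.  For the nonincreasing problem,
Pollack--Pomerance--Trevi\~no \cite{PPT} proved
\begin{equation}\label{eq:PPT}
 C(x)+x^{0.18}<\Md(x)\le
 x\exp\Bigl\{-(\tfrac12+o(1))\sqrt{\log x\,\log_2x}\Bigr\}
\end{equation}
for large $x$, and suggested that perhaps $\Md(x)\asymp C(x)$.  These are also the
bounds recorded in \cite[Section~1]{Tao}, and we know of no later improvement.

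The quantity $C(x)$ goes back to Erd\H{o}s \cite{Erdos}.  Pomerance
\cite{Pom80,Pom89} proved
\begin{equation}\label{eq:Pom}
 C(x)\le x/L(x)^{1+o(1)}
\end{equation}
and conjectured equality.  The lower bound $C(x)\gg x^{0.7156}$ of Lichtman
\cite{Lichtman} has recently been raised to $x^{1-o(1)}$ by the work of OpenAI
\cite{OpenAI} on smooth shifted primes.  The savings in \eqref{eq:PPT} and
\eqref{eq:Pom} are on very different scales.  We close this gap.

The table lists the upper bounds.
\begin{center}
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}lll@{}}
\toprule
Reference & behaviour of $\varphi$ & size of the set\\
\midrule
Pomerance \cite{Pom80,Pom89} & constant & $x/L(x)^{1+o(1)}$\\
Pollack--Pomerance--Trevi\~no \cite{PPT} & nonincreasing &
 $x\exp\{-(\frac12+o(1))\sqrt{\log x\,\log_2x}\}$\\
Corollary~\ref{cor:L} & nonincreasing & $x/L(x)^{1+o(1)}$\\
Theorem~\ref{thm:strict} & strictly decreasing & $O(x^{1-c})$\\
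\bottomrule
\end{tabular}
\end{center}

\begin{theorem}[Comparison with the largest fibre]\label{thm:main}
Define $\mu=\mu(x)$ and $\eta=\eta(x)$ by
\[
 \Md(x)=x^{1-\mu},\qquad C(x)=x^{1-\eta}.
\]
For all sufficiently large $x$,
\begin{equation}\label{eq:main}
 0\le\eta-\mu\ll\mu^2+\frac1{\log_2x},
\end{equation}
with an absolute implied constant.
\end{theorem}

\begin{corollary}[Nonincreasing sets]\label{cor:L}
As $x\to\infty$,
\[
 \Md(x)\le x/L(x)^{1+o(1)}.
\]
If equality holds in \eqref{eq:Pom}, then it holds here too, and
$\Md(x)=C(x)\exp\{O(\log x/\log_2x)\}$.
\end{corollary}

\begin{proof}
Put $\beta=\log_3x/\log_2x$, so that \eqref{eq:Pom} reads
$\eta\ge(1+o(1))\beta$.  If $\mu\le2\beta$, the right side of \eqref{eq:main}
is $O(1/\log_2x)=o(\beta)$.  In every case, therefore, $\mu\ge(1+o(1))\beta$.
If $\eta\sim\beta$, then $\mu\le2\beta$ for large $x$, and the remaining claims
follow.
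\end{proof}

\begin{corollary}[Logarithmic equivalence]\label{cor:log}
As $x\to\infty$,
\[
 \log\frac{x}{\Md(x)}\sim\log\frac{x}{C(x)}.
\]
\end{corollary}

\begin{proof}
We quote from \cite{OpenAI} that, for each fixed $\delta>0$, there are at least
$Q^{1-o(1)}$ primes $p\in(2Q,5Q]$ such that $p-1$ has no prime factor exceeding
$Q^\delta$.  Following Erd\H{o}s \cite{Erdos}, fix $\delta<1$, take
$Q=(\log x)^{1/\delta}$, and form all products of
$k=\lfloor\log x/\log(5Q)\rfloor$ distinct such primes.  This gives at least
$(Q^{1-o(1)}/k)^k=x^{1-\delta-o(1)}$ integers up to $x$.  Their totients are
$(\log x)$-smooth, so take only $x^{o(1)}$ values.  Hence $\eta\to0$, and so
$\mu\to0$.  Corollary~\ref{cor:L} gives $\mu\log_2x\to\infty$.  Thus
\eqref{eq:main} yields $\eta-\mu=o(\mu)$.
\end{proof}

No other result below uses \cite{OpenAI}.  These statements determine the growth
of $\Md(x)$ to the precision of Pomerance's conjecture for $C(x)$.  We do not
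prove the finer suggestion $\Md(x)\asymp C(x)$.

If repeated values are forbidden, the saving becomes a power of $x$.

\begin{theorem}[Strictly decreasing sets]\label{thm:strict}
There is an absolute constant $c\in(0,1)$ such that, for large $x$,
\[
 x^{1/2}\exp\{-O((\log_2x)^2)\}\le S(x)\ll x^{1-c}.
\]
\end{theorem}

For comparison, the strictly decreasing sequences constructed in \cite{PPT} have
length about $x^{0.19}$.

\subsection{Structure of the proof and origin of the tools}
The upper bound in \eqref{eq:PPT} rests on the fact that a nonincreasing set
contains at most one integer $pm$, with $p\nmid m$ prime, for each $m$.  This
gives little for smooth integers.  To treat those, we replace the single prime by
blocks of many primes.  The steps are
\[
\begin{aligned}
 \text{dense monotone set}&\Longrightarrow
   \text{few vertical sums of points }(n,\varphi(n)),\\
 \text{dense set of products}&\Longrightarrow\text{many vertical sums},\\
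 \text{power saving for }S(x)&\Longrightarrow\text{concentration on wide fibres},\\
 \text{exchange of blocks}&\Longrightarrow\text{comparison with }C(x).
\end{aligned}
\]
The first two lines contradict each other, which gives the power saving.  The
first uses the Balog--Szemer\'edi--Gowers theorem \cite{BS,Gowers} and the
Pl\"unnecke--Ruzsa inequality.  The second is modelled on the ratio-set
dichotomies of sum--product theory, as in Edgar--Miller \cite{EM},
Bourgain--Katz--Tao \cite{BKT} and Garaev \cite{Garaev}.  Beyond these,
Theorems~\ref{thm:main} and~\ref{thm:strict} need only the divisor bound and
Chebyshev-type estimates.

\subsection{The additive input}
We use the following combination of the two additive theorems; see
\cite[Theorem~2.29 and Section~6.5]{TV}.  Here $sU$ is the $s$-fold sumset of $U$.

\begin{lemma}[Balog--Szemer\'edi--Gowers and Pl\"unnecke--Ruzsa]\label{lem:BSG}
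There is an absolute constant $B_0$ with the following property.  Let $K\ge2$,
let $U,W$ be nonempty subsets of an abelian group with at most $N$ elements each,
and let $\Gamma\subseteq U\times W$ satisfy
\[
 |\Gamma|\ge N^2/K,\qquad |\{u+w:(u,w)\in\Gamma\}|\le KN.
\]
Then some $U'\subseteq U$ has $|U'|\ge K^{-B_0}N$ and
$|sU'-sU'|\le K^{B_0s}N$ for every $s\ge1$.
\end{lemma}

\subsection{The monotone-graph theorem}
The central estimate holds for a general class of multiplicative functions.

\begin{theorem}[Monotone graphs on smooth integers]\label{thm:graph}
There are absolute constants $\eps\in(0,1)$ and $x_0$ with the following property.
Let $x\ge x_0$, and let $f:\N\to\N$ be multiplicative with
\begin{equation}\label{eq:growth}
 x^{-\eps}\le f(n)/n\le x^{\eps}\qquad(n\le x).
\end{equation}
Let $\cA$ be a set of integers in $[1,x]$ such that
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
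\item $f$ is strictly monotone on $\cA$;
\item $f(n)/n$ is injective on $\cA$;
\item every prime power dividing a member of $\cA$ is at most $x^\eps$.
\end{enumerate}
Then $|\cA|<x^{1-\eps}$.
\end{theorem}

The example $f(n)=n$ shows that (b) cannot be dropped.  The example of $\varphi$
on the primes shows the same for (c).

\section{Preliminaries}

We first record two facts about prime-power factors.

\begin{lemma}[Coprime splitting]\label{lem:split}
Let $Q,X\ge1$, and suppose that every prime power dividing $n$ is at most $Q$.
Then $n=am$ with
\[
 (a,m)=1,\qquad a\le QX,\qquad m\le\max(1,n/X).
\]
\end{lemma}

\begin{proof}
Multiply the exact prime-power factors of $n$ one at a time, stopping when the
product exceeds $X$ or when none is left.  Let $a$ be the result.
\end{proof}

\begin{lemma}[Large prime powers]\label{lem:large}
Let $f:\N\to\N$ be multiplicative, strictly increasing on the primes, and
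nonincreasing on $\cA\subseteq[1,x]$.  For $Q\ge1$, only $O(xQ^{-1/2})$ members
of $\cA$ have a prime-power divisor exceeding $Q$.
\end{lemma}

\begin{proof}
Suppose $n=pm\in\cA$ with $p>Q$ prime and $p\nmid m$.  Then $m$ determines $p$,
since two such primes $p<p'$ would give $f(pm)<f(p'm)$.  This accounts for at
most $x/Q$ members.  Any other member in question has a squarefull divisor
exceeding $Q$.  There are $O(t^{1/2})$ squarefull numbers up to $t$, so there are
$O(xQ^{-1/2})$ such members.
\end{proof}

From here to the end of the proof of Theorem~\ref{thm:graph}, we fix a small
$\eps>0$, take $x\ge x_0(\eps)$, put $\Delta=x^\eps$, and let $f:\N\to\N$ be
multiplicative and satisfy \eqref{eq:growth}.  We write $X\lesssim Y$ if
$X\le\Delta^BY$ for a constant $B$ that does not depend on $\eps$, $x$ or $f$.
Constants and powers of $\log x$ are absorbed by this notation.  Only finitely
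many exponents $B$ occur.  We may therefore choose $\eps$ so small that every
such $\Delta^B$ is below $x^{1/1000}$.

\begin{definition}[Admissible and dense sets]
A set $\cB$ of integers in $[1,x]$ is \emph{admissible} if it satisfies
\textup{(a)}, \textup{(b)} and \textup{(c)} of Theorem~\ref{thm:graph}.  It is
\emph{dense at scale $X$} if it is admissible, $\max\cB\lesssim X$ and
$|\cB|\gtrsim X$.
\end{definition}

Subsets of an admissible set $\cB$ are admissible.  By multiplicativity, so is
\[
 \cB/m=\{a:(a,m)=1,\ am\in\cB\}
\]
for every $m$.

\begin{lemma}[Popular factors]\label{lem:popular}
Let $X,Y\ge1$, and let $\cB$ be dense at scale $XY$.  There is a set $\cG$ of
coprime pairs $(a,m)$, with distinct products $am\in\cB$, such that
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item $|\cG|\gtrsim XY$, and $a\lesssim X$, $m\lesssim Y$ for all $(a,m)\in\cG$;
\item every $a$ that occurs as a first coordinate occurs in $\gtrsim Y$ pairs;
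\item every set $\mathcal T$ of first coordinates has an admissible subset of
size $\gtrsim|\mathcal T|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Split each member of $\cB$ by Lemma~\ref{lem:split} with $Q=\Delta$.  Delete the
pairs whose first coordinate lies in fewer than $|\cB|/(2\Delta X)$ pairs.  At
least half of the pairs remain, so (i) and (ii) hold.  By (ii), there are
$\gtrsim|\mathcal T|Y$ pairs with first coordinate in $\mathcal T$.  Some $m$
occurs in $\gtrsim|\mathcal T|$ of them, and $\mathcal T\cap(\cB/m)$ is the
required subset.
\end{proof}

\begin{lemma}[Cells met by a monotone graph]\label{lem:cells}
If $\cB$ is admissible and $T\ge1$, then
$(\lfloor T\log n\rfloor,\lfloor T\log f(n)\rfloor)$ takes $O(T\log x)$ values
for $n\in\cB$.
\end{lemma}

\begin{proof}
Each coordinate is monotone in $n$ and is an integer in $[0,2T\log x]$.
\end{proof}

Put $\gamma(n)=(n,f(n))\in\mathbb Z^2$.  We multiply points of $\mathbb Z^2$
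coordinatewise, so that $\gamma(am)=\gamma(a)\gamma(m)$ when $(a,m)=1$.  The
coordinates of a point $y$ are written $y_1,y_2$.

\begin{definition}[Vertical sums]
Let $\Sigma_j(\cB)$ be the set of sums of at most $j$ points $\pm\gamma(n)$ with
$n\in\cB$.  Put
\[
 \cV(\cB)=\{v\in\mathbb Z:(0,v)\in\Sigma_{16}(\cB)\}.
\]
\end{definition}

\section{Extracting additive structure from a monotone set}

Throughout this section $Z=x^{1/2}$ and $D=Z^{1/4}=x^{1/8}$.  We first find a
dense set whose logarithmic graph has small sumsets.

\begin{lemma}[Small logarithmic sumsets]\label{lem:doubling}
Suppose that $\cA$ is dense at scale $x$.  There are a number $R$ with
$Z\le R\lesssim Z$ and a set $\cB\subseteq[1,R]$, dense at scale $Z$ and with
$\min\cB\gtrsim Z$, such that the map
\[
 \Lambda(n)=(\lfloor R\log n\rfloor,\lfloor R\log f(n)\rfloor)
\]
satisfies $|17\Lambda(\cB)-17\Lambda(\cB)|\lesssim Z$.  The first coordinate of
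$\Lambda$ is injective on $[1,R]$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:popular} to $\cA$ with $X=Y=Z$.  Choose $R$, with
$Z\le R\lesssim Z$, at least as large as both coordinates of every pair in $\cG$.
If $n+1\le R$, then $R\log(1+1/n)>R/(n+1)\ge1$.  This proves the injectivity.

For $(a,m)\in\cG$ we have
\[
 \Lambda(a)+\Lambda(m)\in\Lambda(\cA)-\{0,1\}^2,
\]
and the set on the right has $\lesssim Z$ elements by Lemma~\ref{lem:cells}.
Thus Lemma~\ref{lem:BSG} applies to the image of $\cG$ under
$\Lambda\times\Lambda$, with $N=R$ and $K\lesssim1$.  It gives a set
$\mathcal T$ of $\gtrsim Z$ first coordinates with
$|17\Lambda(\mathcal T)-17\Lambda(\mathcal T)|\lesssim Z$.  Take an admissible
subset of size $\gtrsim Z$ by Lemma~\ref{lem:popular}(iii), and let $\cB$ be its
upper half.
\end{proof}

On a short range the logarithm is almost linear.  This lets us pass from
$\Lambda$ to exact sums of the points $\gamma(d)$.

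\begin{proposition}[Few vertical sums]\label{prop:few}
If some set is dense at scale $x$, then there is a set $\cD$, dense at scale $D$,
with $|\cV(\cD)|\lesssim1$.
\end{proposition}

\begin{proof}
Take $\cB,R,\Lambda$ from Lemma~\ref{lem:doubling}, and put
\[
 G=Z^{3/4},\qquad \rho=Z^{-1/2}.
\]
Apply Lemma~\ref{lem:popular} to $\cB$ with $X=D$ and $Y=G$.  Write the resulting
pairs as $(d,g)$.

\medskip\noindent\emph{Localization.}
By Lemma~\ref{lem:cells} with $T=1/\rho$, there is a set $\cG_0$ of
$\gtrsim\rho Z$ pairs for which the points $(\log(dg),\log f(dg))$ lie in one
square of side $\rho$.  Let $a_0$ be one of the products $dg$.  Then
\begin{equation}\label{eq:box}
 dg=a_0(1+O(\rho)),\qquad f(d)f(g)=f(a_0)(1+O(\rho))\qquad((d,g)\in\cG_0).
\end{equation}

\medskip\noindent\emph{A common short step.}
Fix $d$, and call $g$ a partner of $d$ if $(d,g)\in\cG_0$.  Since
$g,f(g)\lesssim G$, it follows from \eqref{eq:box} that the partners lie in an
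interval of length $\lesssim\rho G$, and that their values $f(g)$ do too.  Here
$\rho G=Z^{1/4}$.  So each $d$ has $\lesssim\rho G$ partners.  There are
$\lesssim D$ values of $d$ and $\gtrsim\rho DG$ pairs.  Hence $\gtrsim D$ values
of $d$ have $\gtrsim\rho G$ partners, and in particular at least two.

Take such a $d$.  Its partners lie in $\cB/d$, so $f$ is strictly monotone on
them.  The sum of $(g'-g)+|f(g')-f(g)|$ over consecutive partners $g<g'$ therefore
telescopes, and is $\lesssim\rho G$.  For some consecutive partners $g_d<g_d'$,
the integers
\[
 h=g_d'-g_d,\qquad k=f(g_d')-f(g_d)
\]
thus satisfy $1\le h\lesssim1$ and $1\le|k|\lesssim1$.  One pair $(h,k)$ serves
for $\gtrsim D$ values of $d$.  By Lemma~\ref{lem:popular}(iii), these values
contain a set $\cD$ that is dense at scale $D$.

\medskip\noindent\emph{Linearization.}
Put $\alpha=Rh/a_0$ and $\beta=Rk/f(a_0)$.  Since $Z\lesssim a_0\le R$,
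the bounds \eqref{eq:growth} give
\[
 \alpha\lesssim1,\qquad \Delta^{-1}\le|\beta|\lesssim1.
\]
For $d\in\cD$ we have $dg_d'-dg_d=hd$ and $f(dg_d')-f(dg_d)=kf(d)$.  The mean
value theorem and \eqref{eq:box} yield
\[
 R\log\frac{dg_d'}{dg_d}=\alpha d\,(1+O(\rho)),\qquad
 R\log\frac{f(dg_d')}{f(dg_d)}=\beta f(d)\,(1+O(\rho)).
\]
Both errors are $\lesssim D\rho=Z^{-1/4}$, and so are $O(1)$.  Therefore
\begin{equation}\label{eq:linear}
 \Lambda(dg_d')-\Lambda(dg_d)=(\alpha d,\beta f(d))+O(1)\qquad(d\in\cD).
\end{equation}

\medskip\noindent\emph{Counting vertical sums.}
Let $v\in\cV(\cD)$.  Adding at most $16$ signed copies of \eqref{eq:linear}
produces a point
\[
 \omega_v\in16\Lambda(\cB)-16\Lambda(\cB),\qquad \omega_v=(0,\beta v)+O(1).
\]
Consider the map $(a,v)\mapsto\Lambda(a)+\omega_v$ on $\cB\times\cV(\cD)$.  Its
image lies in a translate of $17\Lambda(\cB)-17\Lambda(\cB)$, so has
$\lesssim Z$ points.  The first coordinate of an image point leaves $O(1)$ choices
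for $a$.  The second then leaves $O(\Delta)$ choices for $v$.  Hence
$|\cB|\,|\cV(\cD)|\lesssim Z$, and the proposition follows.
\end{proof}

\section{Producing vertical sums from products}

We now show that every set dense at scale $D$ has many vertical sums.  The first
lemma is the only place where condition (b) is used.

\begin{lemma}[Two independent relations]\label{lem:relations}
Let $E\ge1$, and let $\cU\subseteq[1,E]$ be admissible with
$|\cU|^2>\Delta E^{3/2}$.  There are positive integers $r,s\le\Delta E^{1/2}$ and
points $y,z,y',z'\in\Sigma_4(\cU)$ such that
\begin{equation}\label{eq:relations}
 ry_1+sz_1=ry_1'+sz_1'=0,\qquad y_2z_2'-y_2'z_2\ne0.
\end{equation}
\end{lemma}

\begin{proof}
Put $H=\Delta E^{1/2}$.  For positive integers $r,s\le H$, let
\[
 \mathcal R(r,s)=\{(y_2,z_2):y,z\in\Sigma_4(\cU),\ ry_1+sz_1=0\}.
\]
Suppose that the lemma fails.  Then each $\mathcal R(r,s)$ lies on a line through
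the origin.  We claim that
\begin{equation}\label{eq:line}
 ry_2+sz_2=0\qquad\text{for all }(y_2,z_2)\in\mathcal R(r,s).
\end{equation}
It is enough to find one nonzero vector of $\mathcal R(r,s)$ that satisfies this
equation.  We use induction on $r+s$.  If $r=s$, take $y=\gamma(e)$ and
$z=-\gamma(e)$ with any $e\in\cU$.

Suppose $r>s$; the case $s>r$ is symmetric.  For $e,e'\in\cU$, the integer
$(r-s)e+se'$ lies in $[1,HE]$.  Since $|\cU|^2>HE$, two distinct pairs
$(e_1,e_2)$ and $(e_3,e_4)$ give the same integer.  Necessarily $e_1\ne e_3$.  Put
\[
 y=\gamma(e_1)-\gamma(e_3),\qquad z=\gamma(e_2)-\gamma(e_4).
\]
Then $(r-s)y_1+sz_1=0$, and $y_2\ne0$ because $f$ is injective on $\cU$.  By
induction, $(r-s)y_2+sz_2=0$ as well.  Thus
\[
 ry+s(z-y)=0
\]
in both coordinates, with $y,z-y\in\Sigma_4(\cU)$.  The vector $(y_2,z_2-y_2)$ is
the one required.  This proves \eqref{eq:line}.

By Lemma~\ref{lem:split}, every member of $\cU$ is a product $tu$ with $t\le H$
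and $u\le E^{1/2}$.  Since $|\cU|>E^{1/2}$, there are distinct members $e=tu$ and
$e'=t'u$ with the same $u$.  Apply \eqref{eq:line} with
\[
 r=t',\qquad s=t,\qquad y=\gamma(e),\qquad z=-\gamma(e').
\]
It gives $t'f(e)=tf(e')$, that is, $f(e)/e=f(e')/e'$.  This contradicts (b).
\end{proof}

A relation on a short block costs little to fix.  Once fixed, it can be
multiplied by a much longer block.

\begin{proposition}[Many vertical sums]\label{prop:many}
If $\cD$ is dense at scale $D=x^{1/8}$, then $|\cV(\cD)|\gtrsim D^{1/4}$.
\end{proposition}

\begin{proof}
Put $E=D^{1/44}=x^{1/352}$ and $W=D/E$.  Apply Lemma~\ref{lem:popular} to $\cD$
with $X=W$ and $Y=E$.  There are $\gtrsim W$ first coordinates $w$.  For each of
them, the set $\cU_w\subseteq\cD/w$ of corresponding second coordinates is dense
at scale $E$.  By the choice of $\eps$, Lemma~\ref{lem:relations} applies to
$\cU_w$, with $\max\cU_w$ in place of $E$.  It provides $r,s\lesssim E^{1/2}$ and
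$y,z,y',z'\in\Sigma_4(\cU_w)$ satisfying \eqref{eq:relations}.  Choose also one
member $e\in\cU_w$.

The four points have eight coordinates, each $\lesssim E$ in absolute value.  So
there are $\lesssim E^{10}$ possibilities for $(r,s,y,z,y',z',e)$.  These data are
therefore constant on a set $\cW$ of values of $w$ with
\[
 |\cW|\gtrsim WE^{-10}.
\]
As $\cW\subseteq\cD/e$, the function $f$ is injective on $\cW$.  As
$\cU_w\subseteq\cD/w$, we have
\begin{equation}\label{eq:products}
 y\gamma(w),\ z\gamma(w),\ y'\gamma(w),\ z'\gamma(w)\in\Sigma_4(\cD)
 \qquad(w\in\cW).
\end{equation}

For $w,w'\in\cW$, the integer $sw-rw'$ is $\lesssim E^{1/2}W$ in absolute value.
It is thus constant on a set $\mathcal P\subseteq\cW^2$ with
\[
 |\mathcal P|\gtrsim\frac{|\cW|^2}{E^{1/2}W}\gtrsim WE^{-21}=D^{1/2}.
\]
Fix $(w_0,w_0')\in\mathcal P$.  For $(w,w')\in\mathcal P$, form the two points
\begin{align*}
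 &y\bigl(\gamma(w)-\gamma(w_0)\bigr)+z\bigl(\gamma(w')-\gamma(w_0')\bigr),\\
 &y'\bigl(\gamma(w)-\gamma(w_0)\bigr)+z'\bigl(\gamma(w')-\gamma(w_0')\bigr).
\end{align*}
By \eqref{eq:products}, both lie in $\Sigma_{16}(\cD)$.  By
\eqref{eq:relations}, the vectors $(y_1,z_1)$ and $(y_1',z_1')$ are rational
multiples of $(s,-r)$.  Both first coordinates therefore vanish.  The second
coordinates $v,v'\in\cV(\cD)$ satisfy
\[
 \begin{pmatrix}v\\v'\end{pmatrix}=
 \begin{pmatrix}y_2&z_2\\y_2'&z_2'\end{pmatrix}
 \begin{pmatrix}f(w)-f(w_0)\\f(w')-f(w_0')\end{pmatrix}.
\]
The matrix is nonsingular and $f$ is injective on $\cW$, so $(v,v')$ determines
$(w,w')$.  Hence $|\cV(\cD)|^2\ge|\mathcal P|\gtrsim D^{1/2}$.
\end{proof}

\section{The strictly decreasing estimates}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
An admissible set with at least $x^{1-\eps}$ elements is dense at scale $x$.
Propositions~\ref{prop:few} and~\ref{prop:many} would then give
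$x^{1/32}=D^{1/4}\lesssim1$, contrary to the choice of $\eps$.
\end{proof}

From now on $\eps$ is the constant of Theorem~\ref{thm:graph}, and $c=\eps/2$.

\begin{proposition}[The upper bound]\label{prop:upper}
Let $f:\N\to\N$ be multiplicative and strictly increasing on the primes, with
$f(n)=n^{1+o(1)}$.  If $f$ is strictly decreasing on $\cA\subseteq[1,x]$, then
$|\cA|\ll_fx^{1-c}$.
\end{proposition}

\begin{proof}
Condition \eqref{eq:growth} holds for large $x$.  By Lemma~\ref{lem:large} with
$Q=x^\eps$, we may arrange (c) by removing $O(x^{1-\eps/2})$ members.  Condition
(a) is assumed.  Condition (b) holds because $f(n)/n$ is also strictly decreasing
on $\cA$.  Now apply Theorem~\ref{thm:graph}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
The upper bound is Proposition~\ref{prop:upper} for $f=\varphi$.  For the lower
bound, put
\[
 P_i=\tfrac1{32}\,x^{2^{-i-1}},\qquad\text{so that}\qquad P_{i-1}=32P_i^2.
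\]
Let $k$ be the largest index with $P_k\ge2$.  Then $k\ll\log_2x$ and $P_k<128$.
Let $\mathcal N$ be the set of products $p_0p_1\cdots p_k$ of primes
$p_i\in(P_i,2P_i]$.  These intervals are disjoint, and every such product is at
most $x$.  Each interval contains $\gg P_i/\log x$ primes, so
\[
 |\mathcal N|\ge x\exp\{-O((\log_2x)^2)\}.
\]
Define
\[
 w(n)=\log\frac n{\varphi(n)},\qquad t(n)=\tfrac12\log(n\varphi(n)).
\]

Suppose that $n,n'\in\mathcal N$ differ in one of $p_1,\dots,p_k$, and let
$i\ge1$ be the largest index at which they differ.  For primes $p<p'\le2P_i$,
\[
 w(p)-w(p')\ge\log\frac{p^2}{p^2-1}>\frac1{4P_i^2}=\frac8{P_{i-1}}.
\]
Since $0<w(p_j)<2/P_j$, the indices $j<i$ contribute at most $4/P_{i-1}$ to
$|w(n)-w(n')|$.  Hence
\begin{equation}\label{eq:separated}
 |w(n)-w(n')|\ge4/P_0.
\end{equation}
If instead $n$ and $n'$ differ only in $p_0$, then $|t(n)-t(n')|>1/(2P_0)$.

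Cover $[0,\log x]$ by $O(x^{1/2}\log x)$ intervals of length $1/(2P_0)$.  One of
them contains $t(n)$ for a set $\cA$ of at least
$x^{1/2}\exp\{-O((\log_2x)^2)\}$ members of $\mathcal N$.  Any two members of
$\cA$ satisfy \eqref{eq:separated}.  Finally,
\[
 \log n=t(n)+\tfrac12w(n),\qquad \log\varphi(n)=t(n)-\tfrac12w(n).
\]
When $\cA$ is listed in increasing order of $w$, it follows that $n$ strictly
increases and $\varphi(n)$ strictly decreases.
\end{proof}

\section{Totient fibres in short intervals}

The \emph{width} of a nonempty finite set $F\subset\N$ is $\log(\max F/\min F)$.
We show that a set of small width on which $\varphi$ is constant is
correspondingly smaller than $C(x)$.  Let $x$ be large, let $\eta$ be as in
Theorem~\ref{thm:main}, and put
\[
 \Theta=x^{1/\log_2x},\qquad P=\Theta^4.
\]
By the divisor bound \cite[Theorem~317]{HW}, $\tau(N)\le\Theta$ for all $N\le x$.

\begin{lemma}[Divisors of members of a fibre]\label{lem:divisors}
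Let $v\le x$ and $Y\ge1$.  At most $\Theta$ primes, and at most $\Theta C(Y)$
integers in $[1,Y]$, divide some $n$ with $\varphi(n)=v$.
\end{lemma}

\begin{proof}
If $b\mid n$, then $\varphi(b)$ is one of the at most $\Theta$ divisors of $v$.
\end{proof}

\begin{lemma}[Products of fibres]\label{lem:super}
If $X,Y\ge1$ and $XY\le x$, then $C(X)C(Y)\le\Theta^3C(XY)$.
\end{lemma}

\begin{proof}
Take largest fibres in $[1,X]$ and $[1,Y]$, with values $v_1$ and $v_2$.  Send a
pair $(m,b)$ of their members to $n=\operatorname{lcm}(m,b)\le XY$.  Each $n$
comes from at most $\tau(n)^2\le\Theta^2$ pairs.  Also
$\varphi(n)\varphi(\gcd(m,b))=v_1v_2$, so $\varphi(n)$ takes at most $\Theta$
values.
\end{proof}

\begin{lemma}[Large fibres at smaller scales]\label{lem:descent}
Suppose that $\eta\le1/4$ and $P^2\le Y=x^\xi\le x^{1/4}$.  Then
\[
 C(Y)\ge\Theta^{-6}Y^{1-\eta-\xi}.
\]
\end{lemma}

\begin{proof}
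Put
\[
 \theta=\max\Bigl\{\frac14,\ \frac{\log(\Theta C(Y))}{\log(Y/P)}\Bigr\}.
\]
Let $n$ belong to a largest fibre in $[1,x]$.  Multiply its prime factors not
exceeding $P$ one at a time, starting a new block whenever the current block
exceeds $Y/P$.  This expresses $n$ as a product of $i$ primes exceeding $P$,
of $j$ integers in $(Y/P,Y]$, and of one integer at most $Y$, where
$P^i(Y/P)^j\le x$.  By Lemma~\ref{lem:divisors}, the number of $n$ with given
$i,j$ is at most
\[
 \Theta^i(\Theta C(Y))^jY\le\bigl(P^i(Y/P)^j\bigr)^\theta Y\le x^{\theta+\xi}.
\]
There are at most $(\log_2x)^2\le\Theta$ pairs $(i,j)$.  Hence
\[
 \theta\ge1-\eta-\xi-\frac1{\log_2x}>\frac14.
\]
So $\theta$ equals the second term in the maximum, and
\[
 \Theta C(Y)=(Y/P)^\theta\ge P^{-1}\Theta^{-1}Y^{1-\eta-\xi}.\qedhere
\]
\end{proof}

\begin{proposition}[A fibre of prescribed width]\label{prop:width}
Suppose that $\eta\le1/4$ and $0<\kappa\le1/4$.  If $\varphi$ is constant on a
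set $F\subseteq[1,x]$ of width $\lambda\ge x^{-\kappa}$, then
\[
 |F|\le\lambda\,\Theta^{14}x^{\kappa(\eta+\kappa)}C(x)+2x^{1/4}.
\]
\end{proposition}

\begin{proof}
Put $K=1/\lambda$.  If $K\le P^3$, the claim follows from $|F|\le C(x)$.  So
assume $K>P^3$, and put $Y=K/P$.  Then $P^2\le Y\le x^\kappa$.

For integers $b<b'\le K$ we have $\log(b'/b)>1/b'\ge\lambda$.  Thus, for each
$m$, at most one member of $F$ has the form $bm$ with $b\le K$.  It is therefore
enough to write each $n\in F$ in this form and to count the cofactors $m$.

If the $P$-smooth part of $n$ is at most $K$, let $b$ be that part.  Then $m$ is
a product of at most $\log x/\log P$ primes.  By Lemma~\ref{lem:divisors}, there
are at most $2\Theta^{\log x/\log P}=2x^{1/4}$ such $m$.

Otherwise $n$ has a divisor $b\in(Y,K]$, and $m\le x/Y$.  By
Lemmas~\ref{lem:divisors}, \ref{lem:super} and~\ref{lem:descent}, the number of
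these $m$ is at most
\[
 \Theta C(x/Y)\le\Theta^4\frac{C(x)}{C(Y)}
 \le\Theta^{10}Y^{-1}x^{\kappa(\eta+\kappa)}C(x).
\]
Since $Y^{-1}=\lambda\Theta^4$, the proposition follows.
\end{proof}

\section{Proof of the comparison theorem}

By a \emph{fibre of $\cA$} we mean a nonempty set $\{n\in\cA:\varphi(n)=v\}$.
The power saving for $S(x)$ shows that narrow fibres of a nonincreasing set
contribute little.

\begin{proposition}[Concentration on wide fibres]\label{prop:wide}
Let $2\le Z\le x^{1/2}$, and let $\varphi$ be nonincreasing on
$\cA\subseteq(x/Z,x]$.  The widths of the fibres of $\cA$ have sum at most
$\log Z$.  The fibres of width less than $1/Z$ contain $O(xZ^{-c/4})$ integers in
total.
\end{proposition}

\begin{proof}
By monotonicity, distinct fibres span disjoint subintervals of $(x/Z,x]$.  This
gives the first claim.

Let $\cA_0$ be the union of the fibres of width less than $1/Z$, and put
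$Q=Z^{c/2}$.  By Lemma~\ref{lem:large}, only $O(xZ^{-c/4})$ members of $\cA_0$
have a prime-power divisor exceeding $Q$.  By Lemma~\ref{lem:split} with $X=Z/Q$,
every other member is a coprime product $am$ with $a\le Z$ and $m\le xQ/Z$.

Fix $m$, and let $a<a'\le Z$ both occur with $m$.  Then $\log(a'/a)>1/Z$, so $am$
and $a'm$ lie in different fibres.  Hence $\varphi(a)>\varphi(a')$.  At most
$S(Z)\ll Z^{1-c}$ values of $a$ therefore occur with $m$.  Summing over $m$ gives
$O(xQZ^{-c})=O(xZ^{-c/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A constant sequence is nonincreasing, so $0\le\mu\le\eta\le1$.  Put
\[
 \kappa=\frac4c\Bigl(\mu+\frac1{\log_2x}\Bigr),\qquad Z=x^\kappa.
\]
If $\kappa>1/20$, then $\mu\gg1$ for large $x$, and \eqref{eq:main} is trivial.
Assume that $\kappa\le1/20$.

Take a nonincreasing set of size $x^{1-\mu}$, and delete its members up to $x/Z$.
Since $xZ^{-c/4}=x^{1-\mu}/\Theta$, Proposition~\ref{prop:wide} shows that the
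remaining fibres $F_1,\dots,F_J$ of widths $\lambda_j\ge1/Z$ satisfy
\begin{equation}\label{eq:wide}
 \sum_{j\le J}|F_j|\ge\tfrac12x^{1-\mu},\qquad
 \sum_{j\le J}\lambda_j\le\log x,\qquad J\le Z\log x.
\end{equation}
In particular $C(x)\ge x^{1-\mu-\kappa}/(2\log x)$.  It follows that
\[
 \eta\le\mu+\kappa+\frac1{\log_2x}\le2\kappa\le\frac1{10}.
\]
We may thus apply Proposition~\ref{prop:width} to every $F_j$.  Summing and using
\eqref{eq:wide}, we obtain
\[
 \tfrac12x^{1-\mu}\le(\log x)\,\Theta^{14}x^{3\kappa^2}x^{1-\eta}
 +2x^{1/4+\kappa}\log x.
\]
The last term is at most $\frac14x^{1-\mu}$, and $4\log x\le\Theta$.  Therefore
\[
 \eta-\mu\le3\kappa^2+\frac{15}{\log_2x}\ll\mu^2+\frac1{\log_2x}.\qedhere
\]
\end{proof}

\section{Further consequences and variants}

\subsection{Other multiplicative functions}

\begin{corollary}[Divisor sums]
Let $f$ be the sum-of-divisors function $\sigma$ or Dedekind's function $\psi$.
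Any subset of $[1,x]$ on which $f$ is nonincreasing carries $O(x^{1-c})$ distinct
values of $f$.
\end{corollary}

\begin{proof}
Keep one integer for each value, and apply Proposition~\ref{prop:upper}.
\end{proof}

\subsection{Increasing sequences of smooth integers}
The primes form a strictly increasing set for $\varphi$ of size $\pi(x)$.  No
comparable set consists of smooth integers.

\begin{corollary}[Smooth increasing sets]
If $\varphi$ is strictly increasing on a set $\cA$ of $x^\eps$-smooth integers in
$[1,x]$, then $|\cA|\ll x^{1-c}$.
\end{corollary}

\begin{proof}
A member that violates (c) has a squarefull divisor exceeding $x^\eps$.  There
are $O(x^{1-\eps/2})$ of these.  The ratio $\varphi(n)/n$ determines the set of
primes dividing $n$, and only $x^{o(1)}$ integers up to $x$ have a given set of
prime divisors.  Keep one remaining member for each ratio.  By
Theorem~\ref{thm:graph}, at most $x^{1-\eps+o(1)}$ members satisfy (c).
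\end{proof}

\begin{remark}[What remains open]
The constant $c$ is effective but very small, and we do not determine whether
$S(x)=x^{1/2+o(1)}$.  The term $1/\log_2x$ in \eqref{eq:main} reflects our use of
the divisor bound.  The term $\mu^2$ comes from Lemma~\ref{lem:descent}.  A proof
that $\Md(x)\asymp C(x)$ along these lines would have to remove both losses.
\end{remark}

\end{document}
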